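\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[text={5.6in,8.3in},centering]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tcA}{\widetilde{\mathcal{A}}}
\newcommand{\tcI}{\widetilde{\mathcal{I}}}

\title{Tangent cones of Aubry sets by exchange of endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\selectlanguage{french}
\begin{abstract}
D'après un théorème de K.~Zhang, tout vecteur paratingent à l'ensemble
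d'Aubry d'un hamiltonien de Tonelli se trouve entre les deux fibrés de
Green. Nous en donnons une preuve courte, sans semi-concavité, en
échangeant les extrémités de deux orbites voisines.
\end{abstract}
\selectlanguage{english}
\begin{abstract}
By a theorem of K.~Zhang, every vector paratingent to the Aubry set of a
Tonelli Hamiltonian lies between the two Green bundles. We give a short
proof, without semi-concavity, by exchanging the endpoints of two nearby
orbits.
\end{abstract}

\section{Introduction}

Consider a Tonelli Hamiltonian $H(x,p)$ on $\T^n\times\R^n$, that is, a
$C^2$ function which is superlinear in $p$ and has $\partial_p^2H$ positive
definite. At each point $z$ of its Aubry set $\tcA$ there are two
distinguished Lagrangian subspaces, the Green bundles $\cG_-(z)$ and
$\cG_+(z)$. They are the graphs of symmetric matrices $G_-(z)\le G_+(z)$;
the definitions are recalled in Section~\ref{sec:aubry}. This note is about
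the constraint they place on the secants of $\tcA$.

For a symmetric matrix $S$ we write $\cS=\{(h,Sh):h\in\R^n\}$. Matrices are
ordered as quadratic forms, and $S_-<S_+$ means that $S_+-S_-$ is positive
definite. When $S_-\le S_+$, the graphs of the intermediate symmetric
matrices fill out the cone
\[
  C(\cS_-,\cS_+)=\bigcup_{S_-\le S\le S_+}\cS .
\]
A vector $v$ is \emph{paratingent} to a set $K$ at $z\in K$ if
\[
  v=\lim_{j\to\infty}t_j(z_j'-z_j),\qquad
  t_j>0,\quad z_j,z_j'\in K,\quad z_j,z_j'\to z .
\]
These vectors form the \emph{paratingent cone} $\cP_z(K)$.

The comparison of tangent cones with the Green bundles goes back to Arnaud.
For twist maps of the annulus she placed the paratingent cone between
$\cG_-$ and $\cG_+$ \cite{Arn2011}. For Tonelli Hamiltonians she bounded a
smaller cone, the limit contingent cone, by a wider pair of bundles
\cite{Arn2012}. Her questions in \cite{Arn2016} about closing the gap between
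these two results were settled by Zhang.

\begin{thm}[\cite{Zha2020}]\label{thm:main}
Let $H$ be a Tonelli Hamiltonian and let $z\in\tcA$. Then
\[
  \cP_z(\tcA)\subset C\bigl(\cG_-(z),\cG_+(z)\bigr).
\]
\end{thm}

In particular, $\cP_z(\tcA)$ lies in a single Lagrangian subspace wherever
the two Green bundles coincide.

Zhang's proof has three parts. The cone $C(\cS_-,\cS_+)$ is described by the
sign of a symplectic product, with a reduction argument when $S_+-S_-$ is
singular. Convex duality then gives an anisotropic Lipschitz estimate on the
contact set of a semi-concave and a semi-convex function. Lastly, conjugate
weak KAM solutions are shown to satisfy its hypotheses locally, using the
$C^2$ regularity of the minimal action, a formula for its Hessian, and the
convergence of calibrated curves.

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. We label
the orbits near $z$ by their positions at times $-T$ and $T$. Exchanging the
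final positions of two orbits of $\tcA$ cannot lower their total action, so
the mixed second derivative of the action has a sign on paratingent vectors.
In these coordinates the finite-time Green bundles are the two coordinate
subspaces, and the mixed derivative is, up to sign, the symplectic pairing
between them. This replaces the second and third parts above. We use only one
weak KAM solution, and since it cancels in the exchange, its regularity plays
no role. Of the first part we need only one implication in the transversal
case, for which there is an explicit formula.

The ingredients have known sources. Testing membership of the cone by a
symplectic product, at finite time and then in the limit, is Zhang's idea.
Exchange arguments underlie Aubry's crossing lemma and Mather's graph theorem
\cite{Mat1991}. The infinitesimal version used here comes from optimal
transport, whose connection with Mather theory is developed in \cite{BB2007}:
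a $c$-monotone set is spacelike for the pseudo-metric of Kim and McCann
\cite{KM2010}, see \cite{KMW2010}, \cite{MPW2012} and
\cite[Section~2]{McC2014}. What we add is the observation that, when the cost
is the action over $[-T,T]$, a spacelike vector lies between the finite-time
Green bundles at time $0$.

Section~\ref{sec:cone} contains the linear algebra and
Section~\ref{sec:exchange} the exchange argument. In
Section~\ref{sec:aubry} we recall the construction of $\tcA$ and $\cG_\pm$,
which is all that we quote from the literature, and prove
Theorem~\ref{thm:main}.

\section{A criterion for the symplectic cone}\label{sec:cone}

Our sign convention for the symplectic form is
\[
  \omega\bigl((h,k),(h',k')\bigr)=h\cdot k'-k\cdot h' .
\]
The next statement is part of the characterization in
\cite[Section~2]{Zha2020}. We prove it with the symmetric rank-one update
familiar from quasi-Newton methods \cite[Section~6.2]{NW2006}.

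\begin{lem}\label{lem:cone}
Let $S_-<S_+$, and let $v_\pm\in\cS_\pm$ satisfy $\omega(v_-,v_+)\ge0$. Then
$v_-+v_+\in C(\cS_-,\cS_+)$.
\end{lem}

\begin{proof}
Write $v_\pm=(h_\pm,S_\pm h_\pm)$ and put $U=S_+-S_-$, $h=h_-+h_+$,
$q=Uh_+$. Then
\[
  v_-+v_+=(h,\,S_-h+q),\qquad q\cdot h_-=\omega(v_-,v_+)\ge0 .
\]
If $h_+=0$, the sum lies in $\cS_-$. Otherwise
$q\cdot h\ge Uh_+\cdot h_+>0$, and the sum lies in the graph of
\[
  S=S_-+\frac{qq^{\top}}{q\cdot h}\ \ge\ S_- .
\]
By the Cauchy--Schwarz inequality for $U$, every $\xi\in\R^n$ satisfies
\[
  (q\cdot\xi)^2\le(Uh_+\cdot h_+)(U\xi\cdot\xi)
  \le(q\cdot h)(U\xi\cdot\xi).
\]
Hence $S\le S_-+U=S_+$.
\end{proof}

\section{Exchange of endpoints and tangent cones}\label{sec:exchange}

For a $C^2$ function $F(a,b)$ of two vector variables, let
$\partial_a\partial_bF$ be the Jacobian matrix of
$a\mapsto\partial_bF(a,b)$. The following lemma is the spacelike property
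mentioned in the introduction, stated for paratingent vectors. The
computation is the one in \cite[Section~2]{MPW2012}.

\begin{lem}\label{lem:exchange}
Let $B_1,B_2\subset\R^n$ be open balls and $F\in C^2(B_1\times B_2)$. Let
$f:B_1\to\R$ and $g:B_2\to\R$ be arbitrary functions such that
\[
  g(b)-f(a)\le F(a,b)\qquad\text{on }B_1\times B_2,
\]
with equality on a set $K$. If $m\in K$ and $(\alpha,\beta)\in\cP_m(K)$, then
\[
  \partial_a\partial_bF(m)\,\alpha\cdot\beta\le0 .
\]
\end{lem}

\begin{proof}
For $(a,b)$ and $(a',b')$ in $K$,
\[
  F(a,b)+F(a',b')=g(b)+g(b')-f(a)-f(a')\le F(a,b')+F(a',b).
\]
With $a_r=a+r(a'-a)$ and $b_s=b+s(b'-b)$, this reads
\[
  \Bigl(\int_0^1\!\!\int_0^1\partial_a\partial_bF(a_r,b_s)\,dr\,ds\Bigr)
  (a'-a)\cdot(b'-b)\le0 .
\]
Apply this to the pairs of points that define $(\alpha,\beta)$, multiply by
$t_j^2$, and let $j\to\infty$. The double integral tends to
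$\partial_a\partial_bF(m)$ by continuity.
\end{proof}

\section{Application to the Aubry set}\label{sec:aubry}

The Hamiltonian flow $\phi_t$ is complete, of class $C^1$, and preserves
$\omega$. We write $\phi_t(\zeta)=(x_t(\zeta),p_t(\zeta))$. Let
$L(x,\dot x)$ be the Lagrangian of $H$ and $c$ its critical value. A function
$u:\T^n\to\R$ is \emph{dominated} if
\begin{equation}\label{eq:dom}
  u(\gamma(t))-u(\gamma(s))\le\int_s^t\bigl(L(\gamma,\dot\gamma)+c\bigr)\,d\tau
\end{equation}
for every piecewise $C^1$ curve $\gamma:[s,t]\to\T^n$. Such functions exist:
any weak KAM solution is one. Let $\tcI(u)$ be the set of points $\zeta$ for
which the curve $\tau\mapsto x_\tau(\zeta)$ gives equality in \eqref{eq:dom}
for all $s<t$. The Aubry set is
\[
  \tcA=\bigcap_{u\text{ dominated}}\tcI(u).
\]
See \cite{Fat2011} and \cite[Section~2.2]{FFR2009} for this description and
its equivalence with the other usual definitions.

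For $t\ne0$, the finite-time Green bundle at $z$ is the image of the vertical
subspace under the time $t$ map:
\begin{equation}\label{eq:pre}
  \cG_t(z)=D\phi_t(\phi_{-t}z)\bigl(\{0\}\times\R^n\bigr)=\ker Dx_{-t}(z).
\end{equation}
By \eqref{eq:dom}, an orbit in $\tcI(u)$ minimizes the action on every
interval, so it has no conjugate points. The classical construction of the
Green bundles therefore applies to it.

\begin{prop}[see \cite{CI1999}, \cite{Itu2002}, \cite{Arn2008}]
\label{prop:green}
Assume that the orbit of $z$ has no conjugate points. For $t\neq0$, the
subspace $\cG_t(z)$ is the graph of a symmetric matrix $G_t(z)$, and
\[
  G_{-s}(z)<G_{-t}(z)<G_t(z)<G_s(z)\qquad\text{for }0<s<t .
\]
\end{prop}

The Green bundles $\cG_\pm(z)$ are by definition the graphs of
$G_\pm(z)=\lim_{t\to+\infty}G_{\pm t}(z)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a dominated function $u$, a vector $v=(h,k)\in\cP_z(\tcA)$ and a time
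$T>0$. All Green bundles are taken at $z$.

\emph{Step 1. The endpoints as coordinates.}
Let $E=(x_{-T},x_T)$. By \eqref{eq:pre} the kernel of $DE(z)$ is
$\cG_T\cap\cG_{-T}$, which is trivial because $G_{-T}<G_T$. So $E$ is a $C^1$
diffeomorphism from a neighborhood $W$ of $z$ onto a product $B_1\times B_2$
of small balls in $\T^n$, which we identify with balls in $\R^n$. Define $F$
on $B_1\times B_2$ as the action of the corresponding orbit:
\[
  F\circ E=\int_{-T}^T\bigl(L(x_t,\dot x_t)+c\bigr)\,dt\qquad\text{on }W.
\]
Both $x_t$ and $\dot x_t=\partial_pH\circ\phi_t$ are $C^1$ in $(t,\zeta)$,
and along orbits $\partial_xL=\dot p_t$ and $\partial_{\dot x}L=p_t$.
Differentiating in $\zeta$ gives the first variation formula
\[
  d(F\circ E)=\int_{-T}^T(\dot p_t\cdot dx_t+p_t\cdot d\dot x_t)\,dt
  =p_T\cdot dx_T-p_{-T}\cdot dx_{-T}.
\]
Thus $\partial_aF=-p_{-T}\circ E^{-1}$ and $\partial_bF=p_T\circ E^{-1}$. In
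particular $F$ is $C^2$, and
\begin{equation}\label{eq:gen}
  \phi_T\circ E^{-1}(a,b)=\bigl(b,\partial_bF(a,b)\bigr).
\end{equation}

\emph{Step 2. The sign.}
By \eqref{eq:dom} we have $u(b)-u(a)\le F(a,b)$ on $B_1\times B_2$, with
equality on $K=E(\tcA\cap W)$. Since $E$ is $C^1$,
\[
  E(\zeta')-E(\zeta)=DE(z)(\zeta'-\zeta)+o(\|\zeta'-\zeta\|)
  \qquad\text{as }\zeta,\zeta'\to z,
\]
so the vector $(\alpha,\beta)=DE(z)v$ is paratingent to $K$ at $E(z)$.
Lemma~\ref{lem:exchange} gives $M\alpha\cdot\beta\le0$, where
$M=\partial_a\partial_bF(E(z))$. Split $v=v_-+v_+$ with
\[
  v_-=DE(z)^{-1}(\alpha,0),\qquad v_+=DE(z)^{-1}(0,\beta).
\]
Then $v_\pm\in\cG_{\pm T}$ by \eqref{eq:pre}. Differentiating
\eqref{eq:gen} shows that $D\phi_T(z)v_-=(0,M\alpha)$ and that the first
component of $D\phi_T(z)v_+$ is $\beta$. As $\phi_T$ preserves $\omega$,
\[
  \omega(v_-,v_+)=-M\alpha\cdot\beta\ge0 .
\]

\emph{Step 3. The limit.}
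By Lemma~\ref{lem:cone} there is a symmetric matrix $S_T$ with
\[
  k=S_Th,\qquad G_{-T}\le S_T\le G_T .
\]
For $T\ge1$ these matrices lie between $G_{-1}$ and $G_1$, so they converge
to some $S$ along a sequence $T\to\infty$. Then $k=Sh$ and
$G_-\le S\le G_+$, that is, $v\in C(\cG_-,\cG_+)$.
\end{proof}

\begin{rem}
The only property of $\tcA$ that we used is its inclusion in $\tcI(u)$. The
conclusion therefore holds for $\tcI(u)$ itself, for every dominated $u$. This
covers the sets $\tcI_{u,w}\subset\tcI(u)$ of conjugate pairs $(u,w)$ treated
in \cite{Zha2020}. The torus can also be replaced by any closed manifold: the
first variation formula is intrinsic, and the rest of the proof takes place in
cotangent charts around $\phi_{-T}(z)$, $z$ and $\phi_T(z)$.
\end{rem}

\end{document}
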